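\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}

\title[Integral Smith normal forms of Varchenko matrices]{Integral Smith normal forms of Varchenko matrices}
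\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real hyperplane arrangements whose $q$-Varchenko matrix has a Smith normal form over $\ZZ[q]$.
For an arrangement of rank $r$, such a form exists if and only if every flat of codimension $i<r$ lies on exactly $i$ hyperplanes,
and then we give it explicitly in terms of the intersection poset.
In particular, it exists for every arrangement of affine lines, it exists for a central arrangement only if the arrangement is generic,
and it does not exist for Zagier's matrix of the symmetric group $S_n$ with $n\geq 4$.
\end{abstract}

\keywords{Varchenko matrix, Smith normal form, hyperplane arrangement, Varchenko--Gelfand filtration}
\subjclass[2020]{Primary: 52C35, 15A21; Secondary: 05B35, 05B20}

\maketitle


\section{Introduction}
\label{sec:Introduction}

A finite arrangement $\Ac$ of affine hyperplanes cuts a real vector space into chambers.
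Let $d(C,D)$ be the number of hyperplanes which separate two chambers $C$ and $D$. The matrix
\[
V(\Ac) = \big(q^{d(C,D)}\big)_{C,D}
\]
is the \emph{$q$-Varchenko matrix} of $\Ac$.
By a theorem of Varchenko \cite{Var93}, its determinant is a product of powers of binomials $1-q^{2m}$, indexed by the flats of $\Ac$.
For the braid arrangement the matrix was studied by Zagier \cite{Zag92} in connection with infinite statistics.
Its degeneration at roots of unity was examined by Hanlon and Stanley \cite{HS98}, and related to the homology of the Milnor fiber by Denham \cite{Den00}.

A factorization of a determinant suggests looking for a Smith normal form.
Over the principal ideal domain $\QQ[q]$ this form always exists.
Denham and Hanlon \cite{DH97} began its study and determined the powers of $1-q^2$ in the invariant factors; see also Stanley's survey \cite[Sec.~7]{Sta16}.
However, $V(\Ac)$ is defined over $\ZZ[q]$, and over this ring a matrix need not have a Smith normal form.
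When it does, the form describes the cokernel for every value of $q$ in every commutative ring at once.

So far, existence over $\ZZ[q]$ has been established for special families.
Gao and Zhang \cite{GZ18} showed that the Varchenko matrix with one variable for each hyperplane has a diagonal form exactly when $\Ac$ has normal crossings.
Setting all variables equal to $q$ gives a Smith normal form for these arrangements.
Their obstruction does not survive this specialization.
Cai, Chen and Mu \cite{CCM20} treated further families, and Boulware, Jing and Misra \cite{BJM22} constructed Smith normal forms over $\ZZ[q]$
for several symmetric arrangements in dimensions two and three.
To our knowledge, the question of which arrangements have such a form has remained open.

We answer this question completely.
Our main result, Theorem \ref{thm:Main}, states that for an arrangement of rank $r$ the matrix $V(\Ac)$ has a Smith normal form over $\ZZ[q]$
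if and only if $\Ac$ has normal crossings along all flats of codimension less than $r$.
The flats of codimension $r$ may have arbitrary multiplicities, and the invariant factors are given by a closed formula in these multiplicities and the Whitney numbers of $\Ac$.
Thus all affine line arrangements have a Smith normal form over $\ZZ[q]$, whereas no irreducible reflection arrangement of rank at least three has one (Corollary \ref{coro:Consequences}).

The two directions need different methods.
For necessity we expand $V(\Ac)$ at $q=1$ along the Varchenko--Gelfand filtration \cite{VG87}.
This gives an integral refinement of the theorem of Denham and Hanlon (Proposition \ref{prop:LeadingIdeals}).
The leading terms are integer matrices $G_0,\ldots,G_r$, and a Smith normal form forces their invariant factors, listed one matrix after another, to form a single divisibility chain.
We show that this chain breaks between $G_{r-1}$ and $G_r$ (Theorem \ref{thm:Obstruction}).
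For sufficiency we order the chambers by their distance from a generic point, as Lofano and Paolini \cite{LP21} do for the Salvetti complex.
Orthogonalization along this order turns out to need no denominators (Theorem \ref{thm:Decomposition}).
It reduces the problem to generic central arrangements, for which we compute the cokernel directly (Theorem \ref{thm:Generic}).

\medskip\noindent
Section \ref{sec:Preliminaries} fixes notation and states the known results that we use.
Section \ref{sec:Obstruction} contains the obstruction, and Section \ref{sec:Decomposition} the orthogonal decomposition.
The main theorem is proved in Section \ref{sec:SNF}, and Section \ref{sec:Conclusion} lists some remaining questions.


\section{Preliminaries}
\label{sec:Preliminaries}

Throughout, we write
\[
R := \ZZ[q], \qquad t := q^2, \qquad [m] := 1+t+\cdots+t^{m-1},
\]
and $\Phi_e$ denotes the $e$-th cyclotomic polynomial.

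\subsection{Arrangements}
\label{ssec:Arrangements}

Our reference is \cite{OT92}.
Let $\Ac$ be a finite nonempty set of affine hyperplanes in a real vector space.
Its \emph{rank} $r$ is the dimension of the span of the normal vectors.
Dividing out the directions parallel to all hyperplanes changes neither the chambers nor the intersection poset.
We therefore always assume that $\Ac$ lies in $\RR^r$.

A \emph{flat} $X$ is a nonempty intersection of hyperplanes of $\Ac$, including $\RR^r$ itself.
Its \emph{rank} $\rk X$ is its codimension, and the flats of rank $r$ are the \emph{vertices}.
We put $\Ac_X := \{H \in \Ac \mid X \subseteq H\}$ and $m_X := |\Ac_X|$.
With the M\"obius function $\mu$ of the intersection poset, the \emph{Whitney numbers} are
\[
b_i := \sum_{\rk X = i} |\mu(\RR^r,X)| \qquad (0 \leq i \leq r).
\]
The set of chambers is denoted by $\Tc = \Tc(\Ac)$.
By Zaslavsky's theorem \cite{Zas75} we have $|\Tc| = b_0+\cdots+b_r$.

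\begin{definition}
\label{def:Degenerate}
A flat $X$ is \emph{Boolean} if $m_X = \rk X$, and \emph{degenerate} otherwise.
We say that $\Ac$ has \emph{isolated degeneracies} if every degenerate flat is a vertex.
\end{definition}

A Boolean flat has $|\mu(\RR^r,X)|=1$.
So if $\Ac$ has isolated degeneracies, then $b_i$ is the number of flats of rank $i$ for all $i<r$.
A central arrangement has isolated degeneracies if and only if any $r$ of its normal vectors are linearly independent, that is, if and only if it is \emph{generic}.

Let $F$ be a (relatively open) face of $\Ac$ with affine hull $X$.
We put $\rk F := \rk X$, and we call $F$ Boolean if $X$ is.
Let $\Tc_F$ be the set of chambers whose closure contains $F$.
Only hyperplanes of $\Ac_X$ can separate two of these chambers, and $\Tc_F$ is in bijection with $\Tc(\Ac_X)$ by inclusion. This bijection preserves the distance $d$.
For $D \in \Tc$ let $F\circ D$ be the chamber in $\Tc_F$ which lies on the same side as $D$ of every hyperplane in $\Ac_X$. Then
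\begin{equation}
\label{eq:Gate}
d(C,D) = d(C,F\circ D)+d(F\circ D,D) \qquad \text{for all } C \in \Tc_F.
\end{equation}

We need the following form of the Brianchon--Gram relation, which belongs to the Witt identities of \cite{AM17}.

\begin{lemma}
\label{lem:Witt}
Let $\Ac$ be central and $C,D \in \Tc$. Let $F$ run through the nonzero faces of $C$, including $C$ itself. Then
\[
\sum_{F :\, F \circ D = C} (-1)^{\dim F-1} =
\begin{cases}
1 & \text{if } D = C,\\
(-1)^{r-1} & \text{if } D = -C,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The nonzero faces of $C$ correspond to the faces of an $(r-1)$-dimensional polytope $P$, a cross section of $\overline{C}$.
Let $U$ be the union of those facets of $P$ whose hyperplanes separate $C$ from $D$.
We have $F \circ D = C$ exactly for the faces not contained in $U$, so the sum equals $1-\chi(U)$.
If $D=C$, then $U$ is empty. If $D=-C$, then $U = \partial P$.
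Otherwise, a general line through the origin and $D$ meets the affine hull of $P$ in a point outside of $P$,
and $U$ consists either of the facets visible from this point or of the remaining ones.
In both cases $U$ is a ball by \cite{BM71}, and $\chi(U)=1$.
\end{proof}

\subsection{Smith normal forms}
\label{ssec:SNF}

Two square matrices $A,A'$ over $R$ are \emph{equivalent}, written $A \sim A'$, if $A' = PAQ$ with $P,Q$ invertible over $R$.
A \emph{diagonal form} of $A$ is a diagonal matrix equivalent to $A$.
It is a \emph{Smith normal form} if each diagonal entry divides the next one, and these entries are then the \emph{invariant factors}.

Let $I_k(A) \subseteq R$ be the ideal generated by the $k \times k$ minors of $A$, with $I_0(A) = R$.
It only depends on the equivalence class of $A$, and $I_{k+1}(A) \subseteq I_k(A)$.
If $A$ has invariant factors $d_1,d_2,\ldots$, then $I_k(A)$ is the principal ideal generated by $d_1\cdots d_k$.
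The same terminology and facts apply over any commutative ring; see \cite[Sec.~2]{Sta16}.

A diagonal matrix over $R$ need not have a Smith normal form, but the following ones do.

\begin{lemma}
\label{lem:Sorting}
Let $m_1,\ldots,m_N$ be positive integers, and for $e \geq 2$ let $\nu_e$ be the number of indices $j$ with $e \mid m_j$.
Then $\diag([m_1],\ldots,[m_N])$ has a Smith normal form over $R$ with invariant factors
\[
\prod_{e \geq 2 :\ \nu_e \geq l} \Phi_e(t) \qquad (l = N, N-1,\ldots,1).
\]
\end{lemma}
\begin{proof}
Call a finite set $E \subseteq \ZZ_{\geq 2}$ \emph{closed} if it contains all divisors $\geq 2$ of its elements, and put $f_E := \prod_{e \in E}\Phi_e(t)$.
Every $[m]$ is of the form $f_E$ with $E$ closed.

Let $E,E'$ be closed, let $e \in E \setminus E'$ and $e' \in E' \setminus E$, and put $g := \gcd(e,e')$.
Neither of $e,e'$ divides the other.
Hence $\Phi_e(t)$ divides $(t^e-1)/(t^g-1)$ and $\Phi_{e'}(t)$ divides $(t^{e'}-1)/(t^g-1)$.
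By the Euclidean algorithm, these two quotients generate the unit ideal of $R$.
It follows that $f_{E \setminus E'}$ and $f_{E' \setminus E}$ generate the unit ideal.
Since $\diag(a,b) \sim \diag(1,ab)$ whenever $(a,b) = R$, we get
\[
\diag(f_E,f_{E'}) \sim \diag(f_{E \cap E'},f_{E \cup E'}).
\]
The sets $E \cap E'$ and $E \cup E'$ are closed again.
Applied to two incomparable sets, this step increases the sum of the squared cardinalities, and it preserves the number of sets containing any given $e$.
After finitely many steps the sets form a chain, and this chain is the one in the statement.
\end{proof}

\subsection{The Varchenko form}
\label{ssec:Varchenko}

We regard $V = V(\Ac)$ as the Gram matrix of the symmetric bilinear form on the free module $R^{\Tc}$ given by $\langle C,D \rangle := q^{d(C,D)}$.
By \eqref{eq:Gate}, for every face $F$, every $u \in R^{\Tc_F}$ and every $D \in \Tc$ we have
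\begin{equation}
\label{eq:GateForm}
\langle u,D \rangle = q^{d(F\circ D,D)} \langle u,F\circ D \rangle.
\end{equation}

\begin{lemma}
\label{lem:BooleanVector}
Let $F$ be a Boolean face and $C \in \Tc_F$. Put
\[
C_F := \sum_{E \in \Tc_F} (-q)^{d(C,E)} E.
\]
Then for all $D \in \Tc$ we have
\[
\langle C_F,D \rangle =
\begin{cases}
(1-t)^{\rk F}\, q^{d(C,D)} & \text{if } F \circ D = C,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
By \eqref{eq:GateForm} we may assume that $D \in \Tc_F$.
Each choice of sides for the hyperplanes containing $F$ occurs exactly once in $\Tc_F$.
So $\langle C_F,D \rangle$ is a product with one factor for each of these hyperplanes.
The factor is $q-q=0$ if the hyperplane separates $C$ from $D$, and it is $1-q^2$ otherwise.
\end{proof}

\begin{theorem}[\cite{Var93}]
\label{thm:VarchenkoDet}
We have
\[
\det V(\Ac) = \prod_{\rk X \geq 1} (1-t^{m_X})^{c(X)\beta(X)},
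\]
where $c(X)$ is the number of faces with affine hull $X$ and $\beta(X)$ is Crapo's beta invariant of $\Ac_X$.
\end{theorem}

Recall that $\beta(X)=0$ for a Boolean flat of rank at least two, and that a generic central arrangement of $m$ hyperplanes of rank $r \geq 2$ has beta invariant $\binom{m-2}{r-1}$.

\subsection{Heaviside functions}
\label{ssec:VG}

Fix a base chamber $C_0$.
For $H \in \Ac$ let $x_H \in \ZZ^{\Tc}$ be the function with value $1$ on the chambers separated from $C_0$ by $H$, and value $0$ on all others.
For $I \subseteq \Ac$ put $x_I := \prod_{H \in I} x_H$.
Let $P_i \subseteq \ZZ^{\Tc}$ be the span of all $x_I$ with $|I| \leq i$, and $P_{-1} := 0$.

A subset $I \subseteq \Ac$ is \emph{independent} if its intersection is a flat of rank $|I|$.
A \emph{circuit} is a minimal subset which has nonempty intersection and is not independent.
Fix a linear order on $\Ac$.
A \emph{broken circuit} is a circuit with its least element removed.
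Let $\Nc$ be the set of independent sets which contain no broken circuit. It has $b_i$ members of size $i$, see \cite{OT92}.

\begin{theorem}[\cite{VG87}]
\label{thm:VG}
The functions $x_B$ with $B \in \Nc$ and $|B| \leq i$ form a $\ZZ$-basis of $P_i$. Moreover, $P_r = \ZZ^{\Tc}$.
\end{theorem}


\section{The obstruction}
\label{sec:Obstruction}

In this section $\Ac$ is an arbitrary arrangement of rank $r$.
We compute the leading terms of the ideals $I_k(V)$ at $q=\pm1$.

\begin{definition}
\label{def:Gram}
For $I \subseteq \Ac$ with $|I|=i \leq r$, let $\bar{x}_I \in \ZZ^{b_i}$ be the coordinate vector of the class of $x_I$ in $P_i/P_{i-1}$,
with respect to the basis from Theorem \ref{thm:VG}. We put
\[
G_i := \sum_{|I|=i} \bar{x}_I\, \bar{x}_I^{\,T}.
\]
Let $g_1,g_2,\ldots,g_{|\Tc|}$ be the invariant factors over $\ZZ$ of $G_0$, followed by those of $G_1$, and so on up to those of $G_r$.
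\end{definition}

The members of $\Nc$ contribute the identity matrix to $G_i$.
Hence $G_i$ is positive definite, and we may take all $g_k$ to be positive.
These matrices are analogues, for Heaviside functions, of the bilinear forms in \cite{SV91} and \cite{BV97}.

Put $\wt{R} := \ZZ[q,q^{-1}]$ and $s := q^{-2}-1 \in \wt{R}$.
Let $w_k$ be the sum of the first $k$ terms of the nondecreasing sequence in which each $i \in \{0,\ldots,r\}$ occurs $b_i$ times.

\begin{proposition}
\label{prop:LeadingIdeals}
For $0 \leq k \leq |\Tc|$ we have $I_k(V)\wt{R} = s^{w_k}J_k$ for an ideal $J_k \subseteq \wt{R}$.
The image of $J_k$ under each of the evaluations $q \mapsto 1$ and $q \mapsto -1$ is $g_1\cdots g_k\ZZ$.
\end{proposition}
\begin{proof}
We have $d(C,D) = d(C_0,C)+d(C_0,D)-2\sum_H x_H(C)x_H(D)$, and therefore
\[
q^{d(C,D)} = q^{d(C_0,C)}\,q^{d(C_0,D)} \prod_{H \in \Ac}\big(1+s\,x_H(C)x_H(D)\big).
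\]
So over $\wt{R}$ the matrix $V$ is equivalent to $\sum_{I \subseteq \Ac} s^{|I|}x_Ix_I^T$.
Let $\xi_I \in \ZZ^{\Nc}$ be the coordinate vector of $x_I$ in the basis of Theorem \ref{thm:VG}.
Then $V$ is equivalent over $\wt{R}$ to
\[
W := \sum_{I \subseteq \Ac} s^{|I|}\,\xi_I\,\xi_I^T.
\]
The vector $\xi_I$ is supported on sets of size at most $|I|$.
Thus the entry $W_{BB'}$ is divisible by $s^{\max(|B|,|B'|)}$ in $\ZZ[s]$.
On the block $|B|=|B'|=i$, the coefficient of $s^i$ is $G_i$.

Define the weight of a subset of $\Nc$ as the sum of the sizes of its members.
A minor of $W$ is divisible by $s^w$ if its row set or its column set has weight $w$.
Write $k = b_0+\cdots+b_{i-1}+l$ with $0 \leq l \leq b_i$.
The least weight of a $k$-subset of $\Nc$ is $w_k$.
It is attained exactly by the subsets which consist of all members of size less than $i$ and of $l$ members of size $i$.
So every $k \times k$ minor is divisible by $s^{w_k}$, and the quotient vanishes at $s=0$ unless both the row set and the column set are of this form.

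If both are, divide the row of each $B$ by $s^{|B|}$ and set $s=0$.
The result is block triangular, and its diagonal blocks are $G_0,\ldots,G_{i-1}$ and an $l \times l$ submatrix of $G_i$.
All such submatrices occur.
Hence the values of the quotients at $s=0$ generate the ideal
\[
\det G_0 \cdots \det G_{i-1} \cdot I_l(G_i) = g_1\cdots g_k\ZZ. \qedhere
\]
\end{proof}

Since $s$ has simple zeros at $q=\pm1$, we recover the theorem of Denham and Hanlon, which we use in Section \ref{sec:SNF}.

\begin{corollary}[\cite{DH97}]
\label{coro:DH}
At each of the points $q=\pm1$, exactly $b_i$ of the invariant factors of $V$ over $\QQ[q]$ vanish to order $i$, for $0 \leq i \leq r$.
\end{corollary}

The integers $g_k$ carry further information.

\begin{proposition}
\label{prop:Chain}
If all ideals $I_k(V) \subseteq R$ are principal, then $g_k$ divides $g_{k+1}$ for $1 \leq k < |\Tc|$.
\end{proposition}
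\begin{proof}
Let $I_k(V) = (\delta_k)$.
Each $\delta_k$ divides $\det V$, which has constant term $1$. So $\delta_k$ is a primitive polynomial.
By Proposition \ref{prop:LeadingIdeals} we can write $\delta_k = s^{w_k}\gamma_k$, where $\gamma_k \in \wt{R}$ is primitive and $|\gamma_k(\pm1)| = g_1\cdots g_k \neq 0$.

The quotients $\delta_k/\delta_{k-1}$ are the invariant factors of $V$ over $\QQ[q]$.
Hence $\delta_{k+1}\delta_{k-1}/\delta_k^2$ is a polynomial.
The rational function
\[
f := \gamma_{k+1}\gamma_{k-1}/\gamma_k^2
\]
differs from it by a power of $s$ and has no pole at $q=\pm1$.
So $f \in \QQ[q,q^{-1}]$, and $f \in \wt{R}$ by Gauss's lemma.
Therefore $g_{k+1}/g_k = |f(1)|$ is an integer.
\end{proof}

We now evaluate the matrices $G_i$ on the flag functionals of \cite{VG87}.
Let $\mathbf{H} = (H_1,\ldots,H_i)$ be an ordered independent set with affine equations $y_1,\ldots,y_i$ and intersection $X$.
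Every $H \in \Ac_X$ has an equation $c_1y_1+\cdots+c_iy_i=0$, and we put $\lambda_{\mathbf{H}}(H) := \max\{l \mid c_l \neq 0\}$.

\begin{lemma}
\label{lem:Flag}
There is a homomorphism $\varphi_{\mathbf{H}} : P_i/P_{i-1} \to \ZZ$ such that for all $I \subseteq \Ac$ with $|I|=i$ we have
\[
\varphi_{\mathbf{H}}(\bar{x}_I) =
\begin{cases}
\pm1 & \text{if } I \subseteq \Ac_X \text{ and } \lambda_{\mathbf{H}}(I) = \{1,\ldots,i\},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Choose a point $z \in X$ which lies on no hyperplane outside of $\Ac_X$.
Choose vectors $v_1,\ldots,v_i$ with $y_l(z+\sum_j a_jv_j) = a_l$ for all $a \in \RR^i$ and all $l$.
For $\varepsilon \in \{\pm1\}^i$ and a sufficiently small $\eta>0$, the point
\[
z+\sum_{j=1}^i \varepsilon_j\,\eta^{\,i+1-j}\,v_j
\]
lies in a chamber $C_\varepsilon$.
If $H \notin \Ac_X$, then $x_H(C_\varepsilon)$ does not depend on $\varepsilon$.
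If $H \in \Ac_X$ and $l = \lambda_{\mathbf{H}}(H)$, then $x_H(C_\varepsilon) = (1\pm\varepsilon_l)/2$, with a sign that only depends on $H$.

For $f \in \ZZ^{\Tc}$ put $\varphi_{\mathbf{H}}(f) := \sum_\varepsilon \varepsilon_1\cdots\varepsilon_i\, f(C_\varepsilon)$.
This sum vanishes if $f(C_\varepsilon)$ is independent of one of the $\varepsilon_l$.
So it vanishes on $P_{i-1}$, and on $x_I$ with $|I|=i$ it takes the stated values.
\end{proof}

\begin{theorem}
\label{thm:Obstruction}
If $\Ac$ has a degenerate flat of rank less than $r$, then one of the ideals $I_k(V)$ is not principal.
In particular, $V$ has no Smith normal form over $\ZZ[q]$.
\end{theorem}
\begin{proof}
Let $k := b_0+\cdots+b_{r-1}$.
Then $g_k$ is the largest invariant factor of $G_{r-1}$, and $g_{k+1}$ is the greatest common divisor of the entries of $G_r$.
We show that $g_k>1$ (Step 1) and $g_{k+1}=1$ (Step 2).
The theorem then follows from Proposition \ref{prop:Chain}.

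\textbf{Step 1.}
Let $X$ be a degenerate flat of positive dimension.
Since the normal vectors span $\RR^r$, some hyperplane of $\Ac$ meets $X$ in a flat of rank $\rk X+1$, and this flat is degenerate again.
So we may assume that $\rk X = r-1$.

The set $\Ac_X$ contains a circuit.
Extend the corresponding broken circuit to an independent set $I \subseteq \Ac_X$ of size $r-1$.
Then $I \notin \Nc$, and Lemma \ref{lem:Flag}, applied to any ordering of $I$, shows that $\bar{x}_I \neq 0$.
Thus $G_{r-1}$ is the sum of the identity matrix and a nonzero positive semidefinite matrix.
It follows that $\det G_{r-1}>1$, and so $g_k>1$.

\textbf{Step 2.}
Let $\mathbf{H} = (H_1,\ldots,H_r)$ be an ordered independent set with intersection $v$, and let $\mathbf{H}'$ be the same set in the reverse order.
For $H \in \Ac_v$ with equation $\sum_l c_ly_l=0$, let $\sigma(H) := \{l \mid c_l \neq 0\}$.

Suppose that $|I|=r$ and that $\varphi_{\mathbf{H}}(\bar{x}_I)$ and $\varphi_{\mathbf{H}'}(\bar{x}_I)$ are both nonzero.
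By Lemma \ref{lem:Flag} we have $I \subseteq \Ac_v$, and both $H \mapsto \max\sigma(H)$ and $H \mapsto \min\sigma(H)$ are bijections from $I$ to $\{1,\ldots,r\}$.
Hence
\[
\sum_{H \in I}\big(\max\sigma(H)-\min\sigma(H)\big) = 0.
\]
So every $\sigma(H)$ with $H \in I$ is a singleton, which means that $I = \{H_1,\ldots,H_r\}$.
Regarding the two functionals as integer row vectors, we obtain
\[
\varphi_{\mathbf{H}}\,G_r\,\varphi_{\mathbf{H}'}^T = \sum_{|I|=r}\varphi_{\mathbf{H}}(\bar{x}_I)\,\varphi_{\mathbf{H}'}(\bar{x}_I) = \pm1.
\]
Therefore $g_{k+1}=1$.
\end{proof}


\section{An orthogonal decomposition}
\label{sec:Decomposition}

We equip $\RR^r$ with its Euclidean structure and write $x \cdot y$ for the scalar product.
A point $o \in \RR^r$ is \emph{generic} for $\Ac$ if its distances to the flats of $\Ac$ are pairwise distinct.
The squared distances to distinct flats are distinct polynomials in $o$, so the generic points are dense.
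A generic point for $\Ac$ is also generic for each $\Ac_X$.

Fix a generic point $o$, and let $\varrho(Y)$ be the distance from $o$ to a subset $Y \subseteq \RR^r$.
For a flat $X$, let $o_X$ be the orthogonal projection of $o$ to $X$.
By genericity, $o_X$ lies in no smaller flat.
So the face $F_X$ which contains $o_X$ has affine hull $X$.

\begin{definition}
\label{def:Far}
Let $C \in \Tc_{F_X}$, and let $K$ be the closure of the chamber of $\Ac_X$ which contains $C$.
We call $C$ \emph{far at $X$} if $o_X$ is the point of $K$ closest to $o$, and \emph{near at $X$} otherwise.
\end{definition}

These notions only depend on $\Ac_X$ and $o$. The following facts are in the spirit of \cite{LP21}.

\begin{lemma}
\label{lem:Far}
Let $X$ be a flat.
\begin{enumerate}[(i)]
\item If $C$ is far at $X$, then $\varrho(C) = \varrho(X)$. If $C$ is near at $X$, then $\varrho(C)<\varrho(X)$.
\item Every chamber is far at exactly one flat.
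\item If $D \in \Tc$ and $\varrho(D)<\varrho(X)$, then $F_X \circ D$ is near at $X$.
\item If $X$ is Boolean, then exactly one chamber is far at $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The convex sets $\overline{C}$ and $K$ agree in a neighborhood of $o_X$.
So $o_X$ is the closest point of one of them if and only if it is the closest point of the other.
The claim follows because the closest point of a closed convex set is unique.

(ii) The point of $\overline{C}$ closest to $o$ lies in some face, say with affine hull $Y$.
Then this point is $o_Y$, and $C$ is far at $Y$.
Uniqueness follows from (i) and genericity.

(iii) The chambers $D$ and $F_X \circ D$ lie in the same chamber of $\Ac_X$, and this chamber contains points closer to $o$ than $o_X$.

(iv) Write $o_X-o = \sum_{H \in \Ac_X}c_Hn_H$ with normal vectors $n_H$.
If $c_H=0$ for some $H$, then $o_X = o_Y$ for the intersection $Y$ of $\Ac_X \setminus \{H\}$, contrary to genericity.
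The point $o_X$ is the closest point of $K$ if and only if $o_X-o$ is a nonnegative combination of the inner normals of $K$.
So the signs of the $c_H$ single out one far chamber.
\end{proof}

Let $\Delta(\Ac)$ be the diagonal matrix with one entry $(1-t)^{\rk X}$ for each Boolean flat $X$ of $\Ac$.
For arrangements without degenerate flats, the next theorem gives the one-variable case of the diagonal form of Gao and Zhang \cite{GZ18}.

\begin{theorem}
\label{thm:Decomposition}
Assume that $\Ac$ has isolated degeneracies.
Then $R^{\Tc}$ has a basis $(\wt{C} \mid C \in \Tc)$ with the following properties.
\begin{enumerate}[(i)]
\item If $C$ is far at $X$, then $\wt{C}-C$ is an $R$-linear combination of chambers which are near at $X$.
\item The Gram matrix of this basis is
\[
\Delta(\Ac) \oplus \bigoplus_{v \text{ degenerate}} \Sigma_v,
\]
where the block $\Sigma_v$ is indexed by the chambers which are far at $v$, and only depends on $\Ac_v$ and $o$.
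\end{enumerate}
\end{theorem}
\begin{proof}
For each chamber $C$, say far at $X$, we construct a vector $\wt{C}$ which satisfies (i) and
\begin{equation}
\label{eq:Orthogonal}
\langle \wt{C},E \rangle = 0 \quad \text{for all chambers } E \text{ which are near at } X.
\end{equation}
Any such vector lies in $R^{\Tc_{F_X}}$.
By \eqref{eq:GateForm} and Lemma \ref{lem:Far}(iii), it is orthogonal to all chambers $D$ with $\varrho(D)<\varrho(C)$.
By Lemma \ref{lem:Far}(i), the difference $\wt{C}-C$ is a combination of such chambers.
Consequently the change from the $C$ to the $\wt{C}$ is unitriangular, and vectors belonging to distinct flats are orthogonal.

\textbf{Step 1.}
Let $X$ be Boolean, and let $C$ be the unique chamber which is far at $X$. Put $\wt{C} := C_{F_X}$.
By Lemma \ref{lem:BooleanVector}, this vector satisfies (i) and \eqref{eq:Orthogonal}, and
\[
\langle \wt{C},\wt{C} \rangle = \langle \wt{C},C \rangle = (1-t)^{\rk X}.
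\]
The same lemma shows that $\langle \wt{C},\wt{C} \rangle$ divides $\langle \wt{C},D \rangle$ for every chamber $D$.

\textbf{Step 2.}
Let $v$ be a degenerate vertex.
We identify $R^{\Tc_{F_v}}$, together with its form, with the module $R^{\Tc(\Ac_v)}$, and work in the arrangement $\Ac_v$.
All its flats except $v$ are Boolean.
So each chamber $E$ which is near at $v$ is far at a Boolean flat of $\Ac_v$, and Step 1 applied to $\Ac_v$ gives a vector $E^*$ for it.
By the first paragraph of the proof, the $E^*$ form an orthogonal basis of the span of the chambers which are near at $v$.
For $C$ far at $v$ put
\[
\wt{C} := C-\sum_{E \text{ near at } v} \frac{\langle E^*,C \rangle}{\langle E^*,E^* \rangle}\,E^*.
\]
The coefficients lie in $R$ by Step 1.
This vector satisfies (i) and \eqref{eq:Orthogonal}, and its construction only involves $\Ac_v$ and $o$.
We let $\Sigma_v$ be the Gram matrix of these vectors.
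\end{proof}


\section{The Smith normal form}
\label{sec:SNF}

We first treat a single degenerate vertex.

\begin{theorem}
\label{thm:Generic}
Let $\Ac$ be a generic central arrangement of $m$ hyperplanes in $\RR^r$ with $m>r \geq 2$, and let $\beta := \binom{m-2}{r-1}$. Then
\[
V(\Ac) \sim \Delta(\Ac) \oplus (1-t)^r \diag\big(\underbrace{1,\ldots,1}_{b_r-\beta},\underbrace{[m],\ldots,[m]}_{\beta}\big).
\]
\end{theorem}
\begin{proof}
Fix $H_0 \in \Ac$ with a unit normal vector $n$.
Let $\Bc$ be the set of chambers $C$ with $x \cdot n<0$ for all $x \in \overline{C} \setminus \{0\}$.
On the slice $\{x \cdot n=-1\}$ the other $m-1$ hyperplanes are in general position, and $\Bc$ corresponds to the set of their bounded chambers.
Hence $|\Bc| = \beta$.

A chamber is far at the origin if and only if $x \cdot o \leq 0$ on it.
We choose the generic point $o$ so close to $n$ that all chambers in $\Bc$ are far at the origin.
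Theorem \ref{thm:Decomposition} gives a basis with Gram matrix $\Delta(\Ac) \oplus \Sigma$, where $\Sigma$ has size $b_r$.
We split off the power of $1-t$ from $\Sigma$ (Step 1), find an annihilator of the remaining cokernel (Step 2), compute one minor (Step 3), and then identify the cokernel (Step 4).

\textbf{Step 1.}
Consider the invariant factors over the local rings of $\QQ[q]$ at $q=\pm1$.
The matrix $\Delta(\Ac)$ has $b_i$ entries of order $i$ for each $i<r$.
By Corollary \ref{coro:DH}, all invariant factors of $\Sigma$ therefore have order $r$.
So all entries of $\Sigma$ are divisible by $(1-t)^r$ in $\QQ[q]$, and hence in $R$.
Thus
\[
\Sigma = (1-t)^rS
\]
for a symmetric matrix $S$ over $R$ with $\det S(\pm1) \neq 0$.
By Theorem \ref{thm:VarchenkoDet}, $\det V$ is the product of $[m]^\beta$ and a power of $1-t$. Therefore
\begin{equation}
\label{eq:DetS}
\det S = [m]^\beta.
\end{equation}

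\textbf{Step 2.}
We claim that $[m]$ annihilates $M := \coker S$.
All nonzero faces of $\Ac$ are Boolean. For $C \in \Tc$ put
\[
u_C := \sum_F (-1)^{\dim F-1}(1-t)^{r-1-\rk F}\,C_F \in R^{\Tc},
\]
where $F$ runs through the nonzero faces of $C$.
By Lemmas \ref{lem:Witt} and \ref{lem:BooleanVector},
\[
\langle u_C,C \rangle = (1-t)^{r-1}, \qquad \langle u_C,-C \rangle = (-1)^{r-1}q^m(1-t)^{r-1},
\]
where $-C$ denotes the opposite chamber, and $u_C$ is orthogonal to all other chambers.
So the vector $u_C+(-1)^rq^mu_{-C}$ is orthogonal to all chambers except $C$, and its product with $C$ is
\[
(1-t)^{r-1}(1-t^m) = (1-t)^r[m].
\]
This says that $(1-t)^r[m]\,V^{-1}$ has entries in $R$.
The same then holds for $(1-t)^r[m]\,\Sigma^{-1} = [m]\,S^{-1}$, which proves the claim.

\textbf{Step 3.}
Let $S'$ be the principal submatrix of $S$ indexed by the far chambers outside of $\Bc$.
We claim that $\det S'$ is a power of $[m-1]$.

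Let $V'$ be the principal submatrix of $V$ indexed by $\Tc \setminus \Bc$.
This set contains all near chambers.
By Theorem \ref{thm:Decomposition}(i), the vectors $\wt{C}$ with $C \notin \Bc$ form a basis of $R^{\Tc \setminus \Bc}$.
So $\det V'$ is the product of $\det S'$ and a power of $1-t$.

We compute $\det V'$ in a second way.
Let $\Tc^+$ be the set of chambers in the half-space $\{x \cdot n>0\}$, and $\Tc^0 := \Tc \setminus (\Tc^+ \cup \Bc)$.
A chamber $C \in \Tc^0$ has a nonzero face in $H_0$.
This face is Boolean, so there is a chamber $C^+ \in \Tc^+$ which is separated from $C$ by $H_0$ only.
Sending $C$ to its facet in $H_0$ is a bijection from $\Tc^0$ to the chambers of the arrangement induced on $H_0$.
The vectors $C-qC^+$ are orthogonal to $\Tc^+$, and
\[
\langle C-qC^+,D-qD^+ \rangle = (1-t)\,q^{d(C,D)} \qquad (C,D \in \Tc^0).
\]
Hence $\det V' = (1-t)^{|\Tc^0|}\det V^+ \det V^0$, where $V^+$ and $V^0$ are the principal submatrices of $V$ indexed by $\Tc^+$ and $\Tc^0$.

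The matrix $V^+$ is the $q$-Varchenko matrix of the slice $\{x \cdot n=1\}$, all of whose flats are Boolean.
So its determinant is a power of $1-t$.
If $r \geq 3$, then $V^0$ is the $q$-Varchenko matrix of a generic central arrangement of $m-1$ hyperplanes in $H_0$, and Theorem \ref{thm:VarchenkoDet} applies.
If $r=2$, then $V^0$ is a $2 \times 2$ matrix with determinant $1-t^{m-1}$.
In both cases we obtain
\[
\det S' = (1-t)^a[m-1]^{a'}
\]
with integers $a,a' \geq 0$.

It remains to see that $a=0$.
The real symmetric matrix $V(q)$ is the identity at $q=0$ and is nonsingular for $0 \leq q<1$.
So $V(q)$, and with it $S(q)$, is positive definite on this interval.
By \eqref{eq:DetS} the limit $S(1)$ is nonsingular, hence also positive definite.
Thus $\det S'(1)>0$ and $a=0$.

\textbf{Step 4.}
Let $e_C$ be the standard basis vectors of $R^{b_r}$, indexed by the far chambers.
The quotient of $M$ by the classes of the $e_C$ with $C \in \Bc$ is a quotient of $\coker S'$.
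By Steps 2 and 3, it is annihilated by $[m]$ and by a power of $[m-1]$.
Since $[m]-t[m-1]=1$, it is zero. So we have a surjection
\[
\big(R/[m]R\big)^{\Bc} \longrightarrow M.
\]
Its source is a free abelian group of rank $2(m-1)\beta$.
By \eqref{eq:DetS}, this number is the degree of $\det S$, which is the dimension of $M \otimes \QQ$.
So the surjection is an isomorphism.

For each far chamber $D \notin \Bc$, choose $c_{DC} \in R$ such that $e'_D := e_D-\sum_{C \in \Bc}c_{DC}e_C$ maps to zero in $M$.
The $e'_D$ together with the $e_C$ for $C \in \Bc$ form a basis of $R^{b_r}$.
By the isomorphism, the $e'_D$ together with the $[m]e_C$ form a basis of the image of $S$.
The columns of $S$ are another basis of this image.
Therefore $S \sim \diag(1,\ldots,1,[m],\ldots,[m])$ with $\beta$ entries $[m]$.
\end{proof}

We can now prove the main result. For $e \geq 2$ put
\[
\nu_e := \sum_{v :\ e \mid m_v}\binom{m_v-2}{r-1},
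\]
where $v$ runs through the degenerate vertices of $\Ac$.

\begin{theorem}
\label{thm:Main}
Let $\Ac$ be a real affine hyperplane arrangement of rank $r$. The following are equivalent.
\begin{enumerate}[(a)]
\item $V(\Ac)$ has a Smith normal form over $\ZZ[q]$.
\item All ideals $I_k(V(\Ac)) \subseteq \ZZ[q]$ are principal.
\item Every flat of rank $i<r$ lies on exactly $i$ hyperplanes of $\Ac$.
\end{enumerate}
If these conditions hold, then the invariant factors are $(1-q^2)^i$, repeated $b_i$ times for $i=0,\ldots,r-1$, followed by
\[
(1-q^2)^r \prod_{e \geq 2 :\ \nu_e \geq l}\Phi_e(q^2) \qquad (l = b_r,b_r-1,\ldots,1).
\]
\end{theorem}
\begin{proof}
We noted in Subsection \ref{ssec:SNF} that (a) implies (b), and (b) implies (c) by Theorem \ref{thm:Obstruction}.

Assume (c) and fix a generic point $o$. By Theorem \ref{thm:Decomposition},
\[
V(\Ac) \sim \Delta(\Ac) \oplus \bigoplus_{v \text{ degenerate}}\Sigma_v.
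\]
Let $v$ be a degenerate vertex. With $v$ as the origin, $\Ac_v$ is a generic central arrangement.
Theorems \ref{thm:Decomposition} and \ref{thm:Generic} applied to $\Ac_v$ give
\[
\Delta(\Ac_v) \oplus \Sigma_v \sim V(\Ac_v) \sim \Delta(\Ac_v) \oplus (1-t)^rT_v,
\]
where $T_v$ is diagonal, with $\binom{m_v-2}{r-1}$ entries $[m_v]$ and all other entries $1$.
Every Boolean flat of $\Ac_v$ is a Boolean flat of $\Ac$, so $\Delta(\Ac_v)$ is a direct summand of $\Delta(\Ac)$. Hence
\[
\Delta(\Ac) \oplus \Sigma_v \sim \Delta(\Ac) \oplus (1-t)^rT_v.
\]
This equivalence leaves $\Delta(\Ac)$ unchanged, so we can apply it to one vertex after another.

We arrive at a diagonal form of $V(\Ac)$ with $b_i$ entries $(1-t)^i$ for each $i<r$.
Its remaining $b_r$ entries are $(1-t)^r[m_v]$, taken $\binom{m_v-2}{r-1}$ times for each degenerate vertex $v$, and otherwise $(1-t)^r = (1-t)^r[1]$.
Lemma \ref{lem:Sorting} turns these last entries into the stated ones.
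The resulting list is a divisibility chain, so (a) holds.
\end{proof}

\begin{corollary}
\label{coro:Consequences}
\begin{enumerate}[(i)]
\item The $q$-Varchenko matrix of every arrangement of affine lines in $\RR^2$ has a Smith normal form over $\ZZ[q]$.
\item The $q$-Varchenko matrix of a central arrangement has a Smith normal form over $\ZZ[q]$ if and only if the arrangement is generic.
\item Let $W$ be an irreducible finite Coxeter group with length function $\ell$.
The matrix $\big(q^{\ell(u^{-1}w)}\big)_{u,w \in W}$ has a Smith normal form over $\ZZ[q]$ if and only if $W$ has rank at most two.
In particular, Zagier's matrix for $S_n$ has one if and only if $n \leq 3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Flats of rank at most one are Boolean, which gives (i).
For central arrangements, condition (c) of Theorem \ref{thm:Main} is genericity, which gives (ii).
The matrix in (iii) is the $q$-Varchenko matrix of the reflection arrangement of $W$.
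If $W$ has rank at least three, then the mirrors of two noncommuting simple reflections meet in a degenerate flat of rank two, and this flat is not a vertex.
\end{proof}

The following examples show both outcomes.

\begin{example}
\label{ex:Lines}
Take three lines through one point and four lines through another point of $\RR^2$, meeting otherwise in twelve double points.
Then $(b_0,b_1,b_2) = (1,7,17)$, $\nu_3=1$ and $\nu_2=\nu_4=2$.
The invariant factors are $1$, then $1-t$ seven times, then $(1-t)^2$ fifteen times, and finally $(1-t)^2[4]$ and $(1-t)^2[3][4]$.
\end{example}

\begin{example}
\label{ex:Product}
Let $\Ac$ be the arrangement in $\RR^3$ defined by $xy(x-y)z$. It has a degenerate flat of rank two.
Its matrix is the Kronecker product of the matrices of three concurrent lines and of one point on a line.
By Theorem \ref{thm:Main}, applied to the two factors, it has a diagonal form with entries
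\[
1, \quad 1-t \ \text{ (four times)}, \quad (1-t)^2 \ \text{ (four times)},
\]
\[
(1-t)^2[3], \quad (1-t)^3, \quad (1-t)^3[3].
\]
From this we read off
\[
I_{10}(V) = (1-t)^{14}\cdot([3],\,1-t) = (1-t)^{14}\cdot(3,\,1-t),
\]
which is not principal.
The sequence $(g_k)$ ends with $3,1,3$, as in the proof of Theorem \ref{thm:Obstruction}.
\end{example}


\section{Conclusion}
\label{sec:Conclusion}

By Theorem \ref{thm:Main}, the intersection poset of $\Ac$ decides whether $V(\Ac)$ has a Smith normal form over $\ZZ[q]$, and it determines this form when it exists.
For such arrangements we thus know the cokernel of $V(\Ac)$ after every specialization of $q$, including the rank at every root of unity in every characteristic.

For all other arrangements the invariant factors over $\QQ[q]$ do not describe the cokernel over $\ZZ[q]$.
Example \ref{ex:Product} shows that this cokernel can still be a direct sum of cyclic modules.
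Our results leave the following questions open.

\begin{problem}\hfill
\label{prob:Open}
\begin{enumerate}[1)]
\item For which arrangements does $V(\Ac)$ have a diagonal form over $\ZZ[q]$? Does Zagier's matrix have one for all $n$?
\item Given a prime $p$, for which arrangements does $V(\Ac)$ have a Smith normal form over $\ZZ_{(p)}[q]$?
\item Does Theorem \ref{thm:Main} hold for all affine oriented matroids? Our proof of Theorem \ref{thm:Decomposition} uses Euclidean distances.
\end{enumerate}
\end{problem}


\end{document}
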